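\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb RP}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Descent for $H_\infty$ ring spectra]
{Phantom power operations and descent\\ for $H_\infty$ ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P43; 55S12, 55S37, 55P60}
\keywords{$H_\infty$ ring spectrum, extended power, phantom map,
Zariski descent, \'etale descent, Moore spectrum}

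\begin{document}

\begin{abstract}
Szafarczyk has asked whether $H_\infty$ structures on a ring
spectrum~$R$ satisfy Zariski or \'etale descent over $\pi_0R$.  We show
that they do not.  Already for $\pi_0R=\Z$, compatible local structures
can fail to glue, and they can glue to non-isomorphic $H_\infty$ ring
spectra.  The failure is entirely due to phantom maps.  Modulo these,
$H_\infty$ structures satisfy faithfully flat descent, and descent holds
without qualification along finite \'etale covers.  As an application we
prove faithfully flat descent for ring spectra that are flat over $S$,
$MU$, $ku$, $ko$ or $\mathit{tmf}$.  This includes the \'etale descent
for flat Moore spectra that Szafarczyk expected.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which the power operations of a ring
spectrum are local over its ring of components.  We first explain where
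the problem comes from.

Let $R$ be a commutative ring spectrum, in the sense of a commutative
monoid in the stable homotopy category.  An $H_\infty$ structure on~$R$
\cite[Ch.~I]{BMMS86} extends the iterated products over the extended
powers, to homotopy classes of maps
\[
\xi_j\colon D_jR=E\Sigma_{j+}\wedge_{\Sigma_j}R^{\wedge j}
\longrightarrow R
\]
that are compatible with one another.  It is the part of a commutative
$S$-algebra structure, or $E_\infty$ structure, that gives rise to power
operations.  Commutative $S$-algebras can be glued along covers of
$\operatorname{Spec}\pi_0R$, and spectral algebraic geometry depends on
this fact.  If one wants to use power operations to obstruct the
existence of spectral schemes, it is therefore natural to ask if
$H_\infty$ structures can be glued too.

The problem was raised by Szafarczyk in his study of lifts of schemes to
the sphere spectrum.  He notes that $H_\infty$ structures on flat Moore
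spectra satisfy Zariski descent, expects that they also satisfy \'etale
descent, and asks whether Zariski or \'etale descent over $\pi_0$ holds
in general \cite[Question~3.1.14]{Sz26}.

To make this precise, we consider a \emph{flat cover} $\{R\to R_i\}$,
obtained by extending scalars along a faithfully flat map
$A=\pi_0R\to\prod_iA_i$.  A \emph{descent datum} consists of $H_\infty$
structures on the $R_i$ that agree on the overlaps.  A \emph{gluing} is
an $H_\infty$ structure on the ring spectrum~$R$ that induces them.  The
full definitions are in Section~2.  Recall also that a map $D\to R$ is
\emph{phantom} if its composite with each map from a finite spectrum
to~$D$ is null.  Our preliminary results locate the only place where
descent can go wrong.

\begin{thm}\label{t:weak}
Let $\{R\to R_i\}$ be a flat cover of a commutative ring spectrum.

{\rm(a)} Modulo phantom maps, every descent datum has exactly one gluing.

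{\rm(b)} If $A\to\prod_iA_i$ is a split injection of $A$-modules, then
every descent datum has exactly one gluing.  This applies to all finite
\'etale covers.
\end{thm}

These are Propositions~\ref{p:weak} and~\ref{p:split}.  The main theorem
says that the phantom maps cannot be ignored, so that the answer to
Szafarczyk's question is negative.  We use the Zariski cover of
$\operatorname{Spec}\Z$ obtained by inverting $2$ and inverting~$3$.

\begin{thm}\label{t:main}
In each of the following statements $R$ is connective and $\pi_0R=\Z$.

{\rm(a)} For each $n\ge1$ there is a spectrum $R$ with two commutative
$S$-algebra structures, such that the underlying $E_n$ structures agree,
the induced $H_\infty$ structures on $R[1/2]$ and on $R[1/3]$ agree, and
the two $H_\infty$ ring spectra are not isomorphic.

{\rm(b)} There is a homotopy commutative associative $S$-algebra $R$,
with a descent datum on $R[1/2]$ and $R[1/3]$, such that no $H_\infty$
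structure on $R$ refines its product.

{\rm(c)} There is a spectrum $R$, with commutative $S$-algebra structures
on $R[1/2]$ and $R[1/3]$ that induce the same $H_\infty$ structure on
$R[1/6]$, such that no homotopy associative product on $R$ localizes to
the two given products.
\end{thm}

The proof is in Section~5.  It rests on a universal example, constructed
in Section~4, in which an arbitrary map $D_2X\to Y$ is the only
interesting power operation.  We then take $X$ to be a sphere with~$3$
inverted, and use the Steenrod squares in $H^*(D_2X;\F_2)$ to show that a
certain locally trivial map is essential.

\begin{remark}
The three parts address different readings of the question.  Part~(a)
shows that gluings are not unique, even up to isomorphism, and that a map
which is locally an $H_\infty$ map need not be one globally.  Part~(b)
shows that gluings need not exist when the global product is prescribed.
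Part~(c) shows that they need not exist when only the underlying spectrum
is prescribed.  A Zariski cover is an \'etale cover, so \'etale descent
fails in the same ways.
\end{remark}

Phantom maps are absent in many cases of geometric interest.  In
Section~6 we combine this with Theorem~\ref{t:weak}(a) to prove the
following.

\begin{thm}\label{t:flat}
Let $E$ be a connective commutative ring spectrum of finite type, with
$\pi_0E=\Z$ and with $\pi_nE$ finite for all odd~$n$.  Let $E\to R$ be a
map of commutative ring spectra such that $A=\pi_0R$ is torsion-free and
$\pi_*E\otimes A\to\pi_*R$ is an isomorphism.  Then for every flat cover
of~$R$, every descent datum has exactly one gluing.
\end{thm}

One may take $E=S$, $H\Z$, $MU$, $ku$, $ko$ or $\mathit{tmf}$.  The case
$E=S$ is that of flat Moore spectra.  It extends the Zariski descent
noted in \cite{Sz26} to \'etale covers, and indeed to all flat covers.

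The facts about phantom maps that we use are classical.  They are Adams'
representability theorem \cite{Ad71}, and the method of describing
phantom maps by comparing a spectrum with its completion and
rationalization, as in Zabrodsky \cite{Za87}.  See \cite{McG95} and
\cite{CS98} for accounts of this theory.  Earlier examples of Noel
\cite{No14} and Lawson \cite{La15} show that $H_\infty$ structures need
not lift to $E_\infty$ structures.  We compare with these in Section~7.

\section{Flat covers}

Here we set up the descent problem, and reduce it to an exactness
statement for homotopy classes of maps.

Write $[X,Y]$ for the maps in the stable homotopy category.  The functor
$\PP X=\bigvee_{j\ge0}D_jX$ is a monad on that category, with
multiplication $m\colon\PP\PP X\to\PP X$.  An $H_\infty$ structure on $R$
is an algebra structure $\xi\colon\PP R\to R$ for this monad.  It
\emph{refines} a given ring structure if $\xi_0$ is the unit and
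$\xi_2\circ\iota$ is the product, where $\iota\colon R\wedge R\to D_2R$
is the canonical map.

Let $R$ be a commutative ring spectrum and put $A=\pi_0R$.  A \emph{flat
cover} of $R$ consists of a finite family of maps of commutative ring
spectra
\[
f_i\colon R\to R_i\,,\qquad a_{ij}\colon R_i\to R_{ij}\,,\qquad
b_{ij}\colon R_j\to R_{ij}\,,
\]
with $a_{ij}f_i=b_{ij}f_j$, subject to the following conditions.  The
rings $A_i=\pi_0R_i$ have faithfully flat product over~$A$, and the
canonical maps
\[
A_i\otimes_A\pi_*R\to\pi_*R_i
\qquad\text{and}\qquad
A_i\otimes_AA_j\otimes_A\pi_*R\to\pi_*R_{ij}
\]
are isomorphisms.  The cover is called Zariski, \'etale or finite \'etale
if $\{A\to A_i\}$ is a cover of that kind.

A \emph{descent datum} consists of $H_\infty$ structures $\xi^i$ on $R_i$
and $\xi^{ij}$ on $R_{ij}$, refining the ring structures, for which all
the $a_{ij}$ and $b_{ij}$ are $H_\infty$ maps.  A \emph{gluing} is an
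$H_\infty$ structure on $R$, refining the ring structure, for which all
the $f_i$ are $H_\infty$ maps.

For an integer $k\ge1$, the functor $\PP$ preserves those maps that
become equivalences after inverting~$k$.  Hence an $H_\infty$ structure
on $R$ induces a unique one on $R[1/k]$ for which $R\to R[1/k]$ is an
$H_\infty$ map.  A descent datum for the cover $\{R[1/2],R[1/3]\}$ is
thus a pair of $H_\infty$ structures, refining the localized products,
that induce the same structure on $R[1/6]$.

\begin{lemma}\label{l:finite}
For each finite spectrum $F$ there are natural isomorphisms
\[
A_i\otimes_A[F,R]\cong[F,R_i]\,,\qquad
A_i\otimes_AA_j\otimes_A[F,R]\cong[F,R_{ij}]\,,
\]
and the sequence
\[
0\to[F,R]\xrightarrow{f}\prod_i[F,R_i]\xrightarrow{a-b}
\prod_{i,j}[F,R_{ij}]
\]
is exact.
\end{lemma}

\begin{proof}
The two canonical maps are transformations of cohomology theories on
finite spectra, by flatness.  They are isomorphisms on spheres, hence on
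all finite spectra.  The sequence is then the beginning of the Amitsur
complex of the $A$-module $[F,R]$, which is exact by faithfully flat
descent for modules.
\end{proof}

We will apply the next lemma both in the stable homotopy category and in
a quotient of it.  Let $\CC$ be the quotient by an additive ideal of
maps, possibly zero, and suppose that $\PP$ passes to a functor on~$\CC$.
The definitions of descent data and gluings then make sense in~$\CC$.

\begin{lemma}\label{l:formal}
Suppose that for every spectrum $D$ the sequence
\begin{equation}\label{e:exact}
0\to\CC(D,R)\to\prod_i\CC(D,R_i)\to\prod_{i,j}\CC(D,R_{ij})
\end{equation}
is exact.  Then every descent datum in $\CC$ has exactly one gluing
in~$\CC$.
\end{lemma}

\begin{proof}
The maps $\xi^i\circ\PP f_i\colon\PP R\to R_i$ agree on the overlaps,
since
\[
a_{ij}\,\xi^i\,\PP f_i=\xi^{ij}\,\PP(a_{ij}f_i)
=\xi^{ij}\,\PP(b_{ij}f_j)=b_{ij}\,\xi^j\,\PP f_j\,.
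\]
So there is a unique $\xi\colon\PP R\to R$ with $f_i\xi=\xi^i\,\PP f_i$
for all~$i$.  The remaining identities can be checked after composition
with the~$f_i$.  For associativity we have
\[
f_i\,\xi\,\PP\xi=\xi^i\,\PP\xi^i\,\PP\PP f_i
=\xi^i\,m\,\PP\PP f_i=f_i\,\xi\,m\,.
\]
Likewise $f_i\xi_1=\xi^i_1f_i=f_i$, so $\xi_1$ is the identity.  Finally,
$f_i\xi_0=\xi^i_0$ and $f_i\,\xi_2\,\iota=\xi^i_2\,\iota\,(f_i\wedge f_i)$.
As the $f_i$ are ring maps, it follows that $\xi$ refines the ring
structure.
\end{proof}

\section{Phantom maps}

We now verify the hypothesis of Lemma~\ref{l:formal} in the two
situations of Theorem~\ref{t:weak}.

The phantom maps form an additive ideal.  Write $\{X,Y\}$ for the
quotient of $[X,Y]$ by the phantom maps.  Adams' representability theorem
\cite{Ad71} says that every natural transformation $[-,X]\to[-,Y]$ of
additive functors on finite spectra is induced by a map $X\to Y$.  Thus
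$\{X,Y\}$ is the group of these natural transformations.

The functor $\PP$ passes to this quotient category.  To see this, write
$X$ as a filtered homotopy colimit of finite spectra~$X_\alpha$, so that
$\PP X$ is the filtered homotopy colimit of the $\PP X_\alpha$.  If $g-h$
is phantom, then $g$ and $h$ agree on each $X_\alpha$, so $\PP g$ and
$\PP h$ agree on each $\PP X_\alpha$.  Every map from a finite spectrum
to $\PP X$ factors through some $\PP X_\alpha$, so $\PP g-\PP h$ is
phantom.

\begin{prop}\label{p:weak}
For any flat cover, every descent datum in the stable homotopy category
modulo phantom maps has exactly one gluing in that category.
\end{prop}

\begin{proof}
Lemma~\ref{l:finite} gives a left exact sequence of functors on finite
spectra.  Taking natural transformations from $[-,D]$ preserves left
exactness, and yields the sequence~\eqref{e:exact} for $\CC(X,Y)=\{X,Y\}$.
Now apply Lemma~\ref{l:formal}.
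\end{proof}

\begin{cor}\label{c:nophantoms}
Suppose that all phantom maps from $\PP R$, $\PP\PP R$ and $R\wedge R$ to
$R$ are null, and that all phantom maps from $\PP R$ to each $R_i$ are
null.  Then every descent datum has exactly one gluing.
\end{cor}

\begin{proof}
The gluing provided by Proposition~\ref{p:weak} has a unique
representative $\xi\colon\PP R\to R$.  The identities required of~$\xi$
hold up to phantom maps.  These are either of the kinds listed, or have
as source one of the summands $S$ and $R$ of $\PP R$.  So the identities
hold.
\end{proof}

\begin{prop}\label{p:split}
If $A\to A'=\prod_iA_i$ is a split injection of $A$-modules, then every
descent datum has exactly one gluing.  This is the case when $A'$ is
finite locally free over~$A$.
\end{prop}

\begin{proof}
Let $R'=\prod_iR_i$ and $R''=\prod_{i,j}R_{ij}$, and choose an $A$-linear
retraction $r\colon A'\to A$.  By Lemma~\ref{l:finite} and Adams'
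theorem, $r$ is realized by a map $R'\to R$.  Its composite with
$f\colon R\to R'$ induces the identity on homotopy groups, so $f$ is a
split monomorphism.  Let $C$ be the cofiber of~$f$.  Then
$[F,C]\cong(A'/A)\otimes_A[F,R]$ for $F$ finite, and $a-b$ factors
through a map $\delta\colon C\to R''$.

The $A$-linear map $A'\otimes_AA'\to A'/A$ that takes $u\otimes v$ to the
class of $r(v)u$ takes $u\otimes1-1\otimes u$ to the class of~$u$.
Realize it by a map $R''\to C$.  The composite with $\delta$ is an
equivalence, so $\delta$ is also a split monomorphism.  Hence
\eqref{e:exact} is exact in the stable homotopy category itself, and
Lemma~\ref{l:formal} applies.

If $A'$ is finite locally free and faithfully flat over~$A$, then $A'/A$
is flat and finitely presented.  It is therefore projective, which gives
the splitting.
\end{proof}

\section{Commutative $S$-algebras with one operation}

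In this section we build the structured ring spectra used in the
counterexamples.  We work with $\infty$-categories of $E_n$ algebras as
in \cite{Lu17}, for $1\le n\le\infty$.

Let $\GG$ be the $\infty$-category of graded spectra concentrated in
weights $0$, $1$ and~$2$.  Its symmetric monoidal product is the graded
smash product, with all weights above~$2$ discarded.  Extension by zero
is right adjoint to the symmetric monoidal truncation functor, so it is
lax symmetric monoidal.  Consequently the wedge sum of the three
components of an $E_n$ algebra in $\GG$ is an $E_n$ ring spectrum.

Write $X(w)$ for the spectrum $X$ placed in weight~$w$, and let
\[
D_2^nX=S^{n-1}_+\wedge_{\Sigma_2}(X\wedge X)\,,
\]
so that $D_2^1X=X\wedge X$ and $D_2^\infty X=D_2X$.  The free $E_n$
algebra $F_n(X(1)\vee Z(2))$ in $\GG$ has components $S$, $X$ and
$D_2^nX\vee Z$.  Given a map $\psi\colon D_2^nX\to Y$, define $R_n(\psi)$
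to be the pushout of the diagram of $E_n$ algebras
\[
F_n(X(1))\longleftarrow F_n((D_2^nX)(2))\longrightarrow F_n(Y(2))\,.
\]
The left hand map is the identity in weight~$2$, and the right hand map
is induced by~$\psi$.

\begin{lemma}\label{l:universal}
{\rm(a)} The components of $R_n(\psi)$ are $S$, $X$ and $Y$, and its
structure map $D_2^nX\to Y$ is~$\psi$.  A homotopy $\psi\simeq\psi'$
induces an equivalence of $E_n$ algebras $R_n(\psi)\simeq R_n(\psi')$
that is the identity on the three components.

{\rm(b)} For $\phi\colon D_2X\to Y$, the $E_n$ algebra underlying
$R_\infty(\phi)$ is $R_n(\phi|D_2^nX)$.

{\rm(c)} The $H_\infty$ structure $\xi^\phi$ on $S\vee X\vee Y$ that
underlies $R_\infty(\phi)$ depends only on the homotopy class of~$\phi$.
The induced structure on $(S\vee X\vee Y)[1/k]$ depends only on the
homotopy class of $\phi[1/k]$.
\end{lemma}

\begin{proof}
(a) Put $Z=D_2^nX$.  The pushout is the geometric realization of the
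two-sided bar construction with $q$-simplices
$F_n(X(1)\vee Z(2)^{\vee q}\vee Y(2))$.  Geometric realizations of
algebras are computed on underlying objects.  In weights $0$ and~$1$ the
simplicial object is constant.  In weight~$2$ it computes the pushout of
$Z\xleftarrow{=}Z\xrightarrow{\psi}Y$, which is~$Y$.  The last assertion
follows from the homotopy invariance of pushouts.

(b) The universal property of the pushout gives an $E_n$ map from
$R_n(\phi|D_2^nX)$ to $R_\infty(\phi)$.  By~(a) it is an equivalence in
each weight.

(c) We have $\PP(S\vee X\vee Y)\simeq\PP S\wedge\PP X\wedge\PP Y$, and
the structure map of an $H_\infty$ ring spectrum is the product of its
restrictions to the three factors.  On $\PP S$ it is the standard map
$\PP S\to S$.  On $\PP X$ it is the identity on $S\vee X$, it is $\phi$
on $D_2X$, and it vanishes on the higher summands because of their
weight.  On $\PP Y$ it is the identity on $S\vee Y$ and vanishes on the
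higher summands.  The product itself is determined by the unit and by
$\phi\circ\iota\colon X\wedge X\to Y$.  This description involves nothing
but the homotopy class of~$\phi$, and it commutes with inverting~$k$.
\end{proof}

We also need the trivial square-zero extension $B\vee N$ of a commutative
$S$-algebra $B$ by a $B$-module~$N$.

\begin{lemma}\label{l:squarezero}
The $H_\infty$ structure on $B\vee N$ depends only on the $H_\infty$
structure of $B$ and the homotopy class of the action map
$B\wedge N\to N$.
\end{lemma}

\begin{proof}
The extension is a graded commutative $S$-algebra, with $B$ in weight~$0$
and $N$ in weight~$1$.  On the summand $D_aB\wedge D_bN$ of
$\PP(B\vee N)$, the structure map is therefore $\xi_a$ if $b=0$, it is
$\xi_a\wedge1$ followed by the action if $b=1$, and it is zero if $b\ge2$.
\end{proof}

\section{Failure of descent}

We begin with two sources of maps that are essential but locally null.
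The first is the arithmetic square at~$3$.  Since $S^\wedge_3[1/3]\simeq
H\Q_3$, there is a cofiber sequence
\[
S\to S^\wedge_3\vee S[1/3]\to H\Q_3\xrightarrow{\partial}S^1\,.
\]
If $3$ is invertible on a spectrum $D$, then $D$ has no essential maps to
any suspension of $S^\wedge_3$.  So there is an exact sequence
\begin{equation}\label{e:fracture}
[D,S^m[1/3]]\to H^m(D;\Q_3)\xrightarrow{\partial}[D,S^{m+1}]
\to[D,S^{m+1}[1/3]]\,.
\end{equation}

For the second, let $S^m\xrightarrow{i}S^m/2\xrightarrow{q}S^{m+1}$ be
the cofiber sequence of the mod~$2$ Moore spectrum.  As $3$ is invertible
on $S^m/2$, the map $i$ has a unique extension
$\rho\colon S^m[1/3]\to S^m/2$.  Define
\[
\mu_m=q\circ\rho\colon S^m[1/3]\longrightarrow S^{m+1}\,.
\]

\begin{lemma}\label{l:mu}
The map $\mu_m$ is essential, $2\mu_m=0$, and $\mu_m$ becomes null after
inverting either $2$ or~$3$.
\end{lemma}

\begin{proof}
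If $\mu_m$ were null, then $\rho$ would lift through~$i$.  On $\pi_m$
this would give a homomorphism $\Z[1/3]\to\Z$ that is nonzero modulo~$2$,
and there is none.  The group $[S^m/2,S^{m+1}]$ is cyclic of order~$2$,
generated by~$q$.  Hence $2\mu_m=0$ and $\mu_m[1/2]=0$.  After
inverting~$3$ the map $\mu_m$ becomes $(q\circ i)[1/3]$, which is null.
\end{proof}

Recall that $D_2^nS^d\simeq\Sigma^d\RP_d^{d+n-1}$, where the stunted
projective space $\RP_d^{d+n-1}$ is the Thom space of $d$ times the
canonical line bundle $L$ over $\RP^{n-1}$.  Moreover,
$D_2^n(S^d[1/3])\simeq(D_2^nS^d)[1/3]$.  We write $t$ for the generator
of $H^1(\RP^\infty;\F_2)$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) Let $d=2^n$, and put
\[
X=S^d[1/3]\,,\qquad Y=S^{2d+1}\,,\qquad R=S\vee X\vee Y\,.
\]
Since $d$ is even, the bottom cell of $D_2X$ generates
$H_{2d}(D_2X;\Z)\cong\Z[1/3]$.  Let $h\in H^{2d}(D_2X;\Q_3)$ be the class
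that takes the value $1$ on this cell, and let
\[
\phi=\partial(h)\colon D_2X\longrightarrow Y\,.
\]
By \eqref{e:fracture}, a multiple $c\phi$ is null if and only if there is
a map $D_2X\to S^{2d}[1/3]$ of degree $c$ on the bottom cell.  The same
criterion applies to the restriction of $\phi$ to $D_2^nX$.  We check
three properties of~$\phi$.

First, $\phi$ is essential.  A map of degree~$1$ would pull the mod~$2$
fundamental class of $S^{2d}[1/3]$ back to the suspension of $t^d$.  This
is impossible, because $Sq^d(t^d)=t^{2d}$ is nonzero in
$H^*(\RP_d^\infty;\F_2)$.

Second, $\phi$ is locally null.  We have $\phi[1/3]=0$ by
\eqref{e:fracture}.  The transfer $D_2X\to X\wedge X\simeq S^{2d}[1/3]$
has degree $1+(-1)^d=2$ on the bottom cell.  Hence $2\phi=0$, and
$\phi[1/2]=0$.

Third, $\phi$ is null on $D_2^nX$.  The order of $L-1$ in
$\widetilde{KO}(\RP^{n-1})$ divides $2^{n-1}$ \cite[Theorem~7.4]{Ad62},
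so $dL$ is stably trivial.  Thus $D_2^nS^d\simeq\Sigma^{2d}\RP^{n-1}_+$,
and this has a map to $S^{2d}$ of degree~$1$ on the bottom cell.

Now consider the commutative $S$-algebra structures $R_\infty(\phi)$ and
$R_\infty(0)$ on~$R$.  By Lemma~\ref{l:universal}, the third property
shows that their $E_n$ structures agree.  The second shows that they
induce the same $H_\infty$ structures on $R[1/2]$ and $R[1/3]$.

Suppose that $g\colon(R,\xi^\phi)\to(R,\xi^0)$ is an isomorphism of
$H_\infty$ ring spectra.  Write $i_X$ and $i_Y$ for the inclusions of $X$
and $Y$, and $p_Y$ for the projection to~$Y$.  Since $g$ is an
isomorphism on $H_{2d+1}(R;\Z)\cong\Z$, we have $p_Y\,g\,i_Y=\pm1$.  Hence
\[
\pm\phi=p_Y\,g\,\xi_2^\phi\,D_2(i_X)=p_Y\,\xi_2^0\,D_2(g\,i_X)\,.
\]
The spectrum $X$ has cells only in dimensions $d$ and $d+1$, so
$[X,Y]=0$, and $g\,i_X$ factors through $S\vee X$.  But $p_Y\xi_2^0$
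vanishes on $D_2(S\vee X)$.  This gives $\phi=0$, a contradiction.

\smallskip
(b) Put $X=S^1[1/3]$ and $Y=S^3$.  Then $X\wedge X\simeq S^2[1/3]$, and
we let
\[
R=R_1(\mu_2)=S\vee X\vee Y\,.
\]
This is an associative $S$-algebra.  The twist map on $X\wedge X$ is
$-1$, and $2\mu_2=0$, so the product is homotopy commutative.  By
Lemma~\ref{l:mu}, the products on $R[1/2]$ and $R[1/3]$ are the
localizations of the product of $R_\infty(0)$.  The localizations of
$\xi^0$ therefore form a descent datum.

Suppose that $\xi$ is any $H_\infty$ structure refining the product
on~$R$.  Then $\phi=p_Y\,\xi_2\,D_2(i_X)$ is a map $D_2X\to S^3$ with
$\phi\circ\iota=\mu_2$.  The reduced integral homology of $\RP^\infty$ is
$2$-torsion, so $3$ is already invertible on $D_2S^1$, and
$D_2X\simeq\Sigma\RP^\infty$.  Under this equivalence $\iota$ is the
composite
\[
S^2[1/3]\xrightarrow{\rho}S^2/2=\Sigma\RP^2\subset\Sigma\RP^\infty\,,
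\]
because both maps extend the inclusion of the bottom cell.  As
$\mu_2\ne0$, the restriction of $\phi$ to $S^2/2$ is essential, and so it
equals~$q$.  Thus $\phi$ pulls the mod~$2$ fundamental class of $S^3$
back to the suspension of~$t^2$.  This contradicts $Sq^2(t^2)=t^4\ne0$.

\smallskip
(c) Let $B=S\vee S^2$ be the trivial square-zero extension, graded so
that the generator $x\in\pi_2B$ of the second summand has weight~$1$.
Let $N$ be the suspension of the cofiber of the map of graded $B$-modules
given by multiplication by~$2x$.  There is a cofiber sequence of
$B$-modules
\[
\Sigma B\longrightarrow N\longrightarrow\Sigma^4B\,,
\]
in which the last term starts in weight~$1$.  The components of $N$ in
weights $0$, $1$ and~$2$ are $S^1$, $S^3/2$ and $S^6$.  The two maps in
this sequence show that $x$ acts on $N$ by
\[
i\colon\Sigma^2S^1\to S^3/2
\qquad\text{and}\qquad
q\colon\Sigma^2(S^3/2)\to S^6\,.
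\]
All other components of the action of $x$ vanish because of their weight.
Let $N'=S^1[1/3]\vee S^6$, with $B$ acting through the augmentation
$B\to S$.  Define the spectrum
\[
R=S\vee S^2\vee S^1[1/3]\vee S^3/2\vee S^6\,.
\]
The evident equivalences
\[
R[1/3]\simeq(B\vee N)[1/3]
\qquad\text{and}\qquad
R[1/2]\simeq(B\vee N')[1/2]
\]
give commutative $S$-algebra structures on the two localizations.  After
inverting~$6$ the summand $S^3/2$ disappears, so $x$ acts by the null map
on both $N[1/6]$ and $N'[1/6]$.  By Lemma~\ref{l:squarezero}, the two
induced $H_\infty$ structures on $R[1/6]$ are equal.

Suppose that a homotopy associative product on $R$ localizes to the two
given products.  Let $\lambda\colon\Sigma^2R\to R$ be left multiplication
by $x\in\pi_2R$.  The class $x^2\in\pi_4R$ vanishes in both
localizations, so it is zero.  By associativity,
$\lambda\circ\Sigma^2\lambda=0$.

We compute the component of $\lambda\circ\Sigma^2\lambda$ from
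$\Sigma^4S^1[1/3]$ to $S^6$.  It is a sum of five terms, one passing
through each summand $W$ of~$R$.  A component of $\lambda$ with finite
source is determined by $\lambda[1/2]$ and $\lambda[1/3]$.  A component
on whose target $3$ is invertible is determined by $\lambda[1/3]$ alone.
For $W=S$, $S^2$ and $S^6$, the first observation shows that the
component $\Sigma^2W\to S^6$ is null.  For $W=S^1[1/3]$, the second shows
that the component $\Sigma^2S^1[1/3]\to W$ is null.  For $W=S^3/2$, they
show that the two components are $\rho$ and~$q$.  The sum is therefore
$q\circ\Sigma^2\rho=\mu_5$, which is essential by Lemma~\ref{l:mu}.  This
contradiction completes the proof.
\end{proof}

\section{Examples where descent holds}

To apply Corollary~\ref{c:nophantoms} we need a criterion for phantom
maps to vanish.  Write $S_A$ for the Moore spectrum of an abelian
group~$A$.

\begin{lemma}\label{l:vanishing}
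Let $E$ be a connective spectrum of finite type, with $\pi_nE$ finite for
all odd~$n$.  Let $A$ be a torsion-free abelian group, and put
$Y=E\wedge S_A$.  If $H_n(D;\Q)=0$ for all odd~$n$, then every phantom
map $D\to Y$ is null.
\end{lemma}

\begin{proof}
We first show that $Y^\wedge_p$ receives no essential phantom maps from
any spectrum.  This property holds for each Brown--Comenetz dual $IZ$
\cite{BC76}, because $[D,IZ]=\Hom(\pi_0(D\wedge Z),\Q/\Z)$ and homotopy
groups commute with filtered colimits.  It is inherited by products and
retracts.  Since $E$ has finite type, $IIE\simeq\prod_pE^\wedge_p$, so
the property holds for $E^\wedge_p$.

Choose a set $J$ for which the $\F_p$-dimension of $G/p$ is at least that
of $A/p$, where $G=\prod_J\Z_p$.  By lifting bases we obtain free abelian
groups $K$ and $K'$, with $K$ a summand of $K'$, and homomorphisms
$K\to A$ and $K'\to G$ that are isomorphisms modulo~$p$.  All four groups
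are torsion-free, so these are isomorphisms modulo every power of~$p$.
They induce maps
\[
E\wedge S_K\to Y
\qquad\text{and}\qquad
E\wedge S_{K'}\to\prod_JE^\wedge_p\,.
\]
Both are mod~$p$ equivalences, since each $\pi_n(E/p)$ is a finite
$p$-group $T$, and $T\otimes G\cong\prod_JT$.  Hence $Y^\wedge_p$ is a
retract of $\prod_JE^\wedge_p$, and has the stated property.

Now let $g\colon D\to Y$ be phantom.  It becomes null in
$\prod_pY^\wedge_p$, so it lifts to a map $g'$ from $D$ to the fiber
$V=F(S_\Q,Y)$ of the completion map.  The spectrum $V$ is rational, and
there are exact sequences
\[
0\to\Ext(\Q,\pi_{n+1}Y)\to\pi_nV\to\Hom(\Q,\pi_nY)\to0\,.
\]
We have $\pi_*Y=\pi_*E\otimes A$.  For $n$ even, the group $\pi_{n+1}Y$
has bounded exponent, so the $\Ext$ group vanishes.  The torsion subgroup
of $\pi_nY$ also has bounded exponent, so $\Hom(\Q/\Z,\pi_nY)=0$.
Therefore $\pi_nV\to\pi_nY$ is injective for $n$ even.

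The phantom map $g$ vanishes on homotopy groups, so $g'$ vanishes on the
even homotopy groups.  It vanishes on the odd ones as well, since those
of $D$ are torsion.  A map to a rational spectrum is determined by its
effect on homotopy groups.  So $g'$ is null, and hence so is~$g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flat}]
Choose a map $S_A\to R$ that induces the identity on~$\pi_0$.  Using the
product on~$R$, it extends to an equivalence $E\wedge S_A\simeq R$.  Each
$A_i$ is flat over~$A$, hence torsion-free, and
$\pi_*R_i\cong\pi_*E\otimes A_i$.  So $R_i\simeq E\wedge S_{A_i}$ in the
same way.

The rational homology of $R$ is concentrated in even degrees.  The same
is then true of $R\wedge R$, $\PP R$ and $\PP\PP R$, since
$H_*(\PP X;\Q)$ is the free graded commutative algebra on $H_*(X;\Q)$.
By Lemma~\ref{l:vanishing}, the hypotheses of
Corollary~\ref{c:nophantoms} are satisfied.
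\end{proof}

Algebras over a field give a second class of examples.

\begin{prop}
Let $k=\Q$ or $\F_p$, and suppose that there is a ring map $Hk\to R$.
Then for every flat cover of~$R$, every descent datum has exactly one
gluing.
\end{prop}

\begin{proof}
If $Y$ is $R$ or one of the $R_i$, then $Y$ is an $Hk$-module spectrum,
and $[D,Y]\cong\Hom_k(H_*(D;k),\pi_*Y)$.  Phantom maps vanish on
homology, so Corollary~\ref{c:nophantoms} applies.
\end{proof}

\section{Generalizations and comments}

We end with a variation on the examples, a comparison with $E_\infty$
structures, and two cases that remain open.

Nothing in Section~5 depends on the choice of the prime~$3$.  The same
proofs work for the cover $\{R[1/2],R[1/\ell]\}$, where $\ell$ is any odd
prime.

Theorem~\ref{t:main} does not conflict with descent for commutative
$S$-algebras.  In part~(a), null-homotopies of $\phi[1/2]$ and
$\phi[1/3]$ give local $E_\infty$ equivalences between $R_\infty(\phi)$
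and $R_\infty(0)$.  Over $\Z[1/6]$ the two null-homotopies differ by an
element of $[\Sigma D_2X,Y[1/6]]\cong\Z[1/6]$.  This element defines an
$E_\infty$ automorphism whose underlying map is homotopic to the
identity.  The automorphism is invisible to an $H_\infty$ descent datum,
but gluing along it changes the global operation $D_2X\to Y$ from $0$
to~$\phi$.

The examples of Noel \cite{No14} and Lawson \cite{La15} show that an
$H_\infty$ structure carries too little information to recover an
$E_\infty$ structure.  Part~(b) of Theorem~\ref{t:main} exhibits a
different defect.  There the product refines to an $E_\infty$ structure
on each member of a Zariski cover, but globally it does not even extend
over the second extended power.

Finally, each of our counterexamples has a homotopy group containing
$\Z[1/3]$, which is not finitely generated over $\pi_0R$, and each uses a
cover obtained by inverting integers.  We do not know whether descent
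holds for all connective $R$ with $\pi_0R$ Noetherian and each $\pi_nR$
finitely generated over it, or for all $p$-local~$R$.  By
Theorem~\ref{t:weak}(a), a counterexample in either case would again have
to involve essential phantom maps.

\end{document}
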